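\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\e}{{\rm e}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\EXP}{{\rm Exp}}
\newcommand{\Poi}{{\rm Poi}}
\newcommand{\vep}{\varepsilon}
\newcommand{\convd}{\stackrel{d}{\longrightarrow}}
\newcommand{\qed}{\hfill\rule{1ex}{1ex}\medskip}

\begin{document}

\title{First passage percolation on the Erd\H{o}s-R\'enyi random graph\\ by a time change}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bhamidi, van der Hofstad and Hooghiemstra on first passage percolation on $G_n(p_n)$ with exponential edge weights. For two typical connected vertices, the hopcount is asymptotically normal, the centered minimal weight converges in distribution, and the two limits are independent. After a change of measure of vanishing total variation, the flow from a single vertex can be solved exactly. The minimal weight becomes an explicit integral along one Poisson process, and the hopcount becomes a sum of conditionally independent Bernoulli variables. The theorem then follows by dominated convergence. The same argument covers all sequences with $np_n\to\lambda\in(1,\infty]$.
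\end{abstract}

\noindent{\bf MSC2000 subject classification.} 60C05, 05C80, 90B15.

\section{Introduction}

In first passage percolation (FPP), the edges of a graph carry independent random weights, which are read as the times that a fluid needs to cross them \cite{HW65}. The basic questions are how long the fluid takes to travel between two vertices, and how many edges it uses. The answers are called the \emph{minimal weight} and the \emph{hopcount}. For the Erd\H{o}s-R\'enyi random graph (ERRG) with exponential weights, their joint limit law was obtained by Bhamidi, van der Hofstad and Hooghiemstra \cite{BHH11}. The purpose of this paper is to prove that theorem in a simpler way.

Three methods of proof are known. The first grows a flow from each of the two vertices, couples both flows to branching processes until they have size of order $\sqrt n$, and analyzes their collision. It is used in \cite{BHH11}, by Kolossv\'ary and Komj\'athy \cite{KK15} for inhomogeneous graphs, and in \cite{BHH17} for general continuous weights; see also \cite{DK26} for recent work on spatial kernels. The second, due to Daly, Schulte and Shneer \cite{DSS23}, computes all moments of the number of short paths. The third, due to Ma and Maillard \cite{MM25}, conditions on the neighborhoods of the two vertices, and combines the Chen-Stein method with renewal theory and estimates for overlapping paths. These later papers reach models to which our argument does not apply. For the model of \cite{BHH11}, our argument saves work in three ways:
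\begin{enumerate}
\item[(a)] There is only one flow, and we describe it exactly. Hence there is no thinning, no collision time and no counting of paths.
\item[(b)] The connection event and the minimal weight are realized so that they converge almost surely. Conditioning on connection and independence of the limits then need no separate work, and nothing about the giant component is used.
\item[(c)] The sparse and the dense regime are proved together. A branching process appears only at the very end, to put the limit in its familiar form.
\end{enumerate}

The ingredients have a history. Following a single flow until it meets a target of uniform rank is the classical approach on the complete graph \cite{Jan99,HHM01}. Measuring time by accumulated infection pressure is Sellke's construction of an epidemic \cite{Sel83}. The walk that it produces here is a case of Aldous' breadth-first walk \cite{Ald97} in the form given by Limic \cite{Lim19}, and real time is recovered as in Lamperti's transformation \cite{Lam67}. The Bernoulli representation of depths in weighted recursive trees is known \cite{HI17,MUB19}, and replaces the formula of B\"uhler \cite{Buh71} used in \cite{BHH11}. The change of measure is in the spirit of \cite{Jan10}. The link between the epidemic curve and the Laplace transform of a martingale limit appears in \cite{BR13}. We prove what we need from these sources. What seems to be new is that together they give a closed formula for FPP on the ERRG (Proposition \ref{prop-embed}), from which the limit theorem can be read off.

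\section{Results}
\label{sec-res}

The graph $G_n(p_n)$ has vertex set $\{1,\ldots,n\}$ and contains each possible edge independently with probability $p_n$. Its edges have independent $\EXP(1)$ weights, where $\EXP(\mu)$ is the exponential distribution with rate $\mu$. We write $W_n$ and $H_n$ for the weight and the number of edges of the minimal weight path between two uniformly chosen vertices. By symmetry we take these to be the vertices $1$ and $2$. We abbreviate `with probability tending to one' by {\bf whp}. Throughout,
\[
\lambda_n=np_n\to\lambda\in(1,\infty],\qquad
\gamma_n=\frac{1}{\lambda_n-1},\qquad
\beta_n=1+\gamma_n=\frac{\lambda_n}{\lambda_n-1},
\]
and $\gamma,\beta$ are the limits of $\gamma_n,\beta_n$. We use the convention $1/\infty=0$.

\begin{Theorem}[Joint limit of hopcount and minimal weight]
\label{theo-main}
Let $\lambda\in(1,\infty)$. Conditioned on the two vertices being connected,
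\[
\Big(\frac{H_n-\beta_n\log n}{\sqrt{\beta_n\log n}},\ W_n-\gamma_n\log n\Big)\convd (Z,X),
\]
where $Z$ is standard normal, and $X$ is a real random variable that is independent of $Z$ and has a continuous distribution.
\end{Theorem}

To describe $X$, take the branching process in which the root dies at time $0$, all other individuals have $\EXP(1)$ lifetimes, and each individual leaves a $\Poi(\lambda)$ number of children at its death. Let $S(t)$ be the number of individuals alive at time $t$. It is classical \cite[Chapter III]{AN72} that $\e^{-(\lambda-1)t}S(t)$ is an $L^2$-bounded martingale, so that it converges almost surely to a limit $\WW$ with $\expec[\WW]=\lambda$.

\begin{Theorem}[Identification of the limit]
\label{theo-ident}
Let $\WW^{(1)},\WW^{(2)}$ be distributed as $\WW$ conditioned on $\WW>0$, let $E$ be $\EXP(1)$, and let all three be independent. Then
\begin{equation}
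\label{eq-X}
X\stackrel{d}{=}\gamma\Big(\log E-\log\WW^{(1)}-\log\WW^{(2)}+\log\big(\lambda(\lambda-1)\big)\Big).
\end{equation}
\end{Theorem}

We turn to the dense regime, in which no condition on the growth of $\lambda_n$ is needed.

\begin{Theorem}[Dense setting]
\label{theo-dense}
Let $\lambda=\infty$. Then the two vertices are connected {\bf whp}, and
\[
\Big(\frac{H_n-\beta_n\log n}{\sqrt{\log n}},\ (\lambda_n-1)W_n-\log n\Big)\convd (Z,\,M_1+M_2-M_3),
\]
where $Z$ is standard normal, $\prob(M_i\le x)=\exp(-\e^{-x})$, and $Z,M_1,M_2,M_3$ are independent.
\end{Theorem}

These are Theorems 2.1 and 2.2, Remark 2.3 and Corollary 2.4 of \cite{BHH11}, with the two corrections explained below. We do not revisit the lower bounds for long paths in \cite[Theorem 2.6]{BHH11}.

\begin{Remark}[Centering]
\rm In \cite{BHH11}, the sparse results are stated with $\beta,\gamma$ in place of $\beta_n,\gamma_n$. Theorem \ref{theo-main} gives these statements whenever they are true. Indeed, it shows that $\beta$ may replace $\beta_n$ precisely when $(\lambda_n-\lambda)\sqrt{\log n}\to0$, and that $W_n-\gamma\log n$ converges in distribution precisely when $(\lambda_n-\lambda)\log n$ has a finite limit. Both conditions hold for $p_n=\lambda/n$, and both fail for $\lambda_n=\lambda+(\log n)^{-1/4}$. Centerings that depend on $n$ are also used in \cite{BHH17}.
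\end{Remark}

\begin{Remark}[The additive constant]
\rm The formula for $X$ in \cite{BHH11} has $2\log(\lambda-1)$ in place of $\log(\lambda(\lambda-1))$. Its authors point out in \cite{BHH17} that this limit is incorrect. Formula \eqref{eq-X} agrees with \cite{BHH17} and \cite{DSS23}.
\end{Remark}

\section{Setting the stage for the proofs}
\label{sec-stage}

The idea is as follows. Write $p=p_n$, and let fluid flow from vertex $1$. A vertex that became wet at time $T_i$ wets a given dry vertex at time $t$ at a rate close to $p\,\e^{-(t-T_i)}$. After a negligible change of the model, this rate is exact. Every dry vertex is then wetted at rate $p\,y(t)$, where
\begin{equation}
\label{eq-yx}
y(t)=\sum_{i:\,T_i\le t}\e^{-(t-T_i)},\qquad
x(t)=\int_0^t y(s)\,ds=\#\{i: T_i\le t\}-y(t).
\end{equation}
On the clock $x$, the vertices therefore become wet at independent $\EXP(p)$ times. By the last equality in \eqref{eq-yx}, $y$ is the counting process of these times, plus $1-x$. Real time is $\int dx/y$, which gives the weight. Moreover, a new vertex chooses its parent with probability proportional to $\e^{T_i}$, which gives the hopcount.

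The rest of the paper has three parts:
\begin{itemize}
\item[(1)] In Section \ref{sec-poisson} we write down the resulting formulas and find their asymptotics.
\item[(2)] In Section \ref{sec-embed} we prove that these formulas describe FPP on the ERRG.
\item[(3)] In Section \ref{sec-proofs} we deduce the theorems.
\end{itemize}

\subsection{Asymptotics for a Poisson process with drift}
\label{sec-poisson}

Let $\Pi(r)$, $r\ge0$, be a Poisson process of rate $1$ with points $\Gamma_1<\Gamma_2<\cdots$, and let $U$ be an independent uniform variable on $(0,1)$. Put $N=\Gamma_{n-1}$ and $R=UN$, and define
\[
Y_n(r)=1+\Pi(r)+\frac1p\log\Big(1-\frac rN\Big),\quad 0\le r<N,
\qquad
\CC_n=\Big\{\inf_{r<R}Y_n(r)>0\Big\}.
\]
Almost surely, $R$ is not a point of $\Pi$. On $\CC_n$, let
\begin{equation}
\label{eq-Wstar}
W_n^*=\int_0^R\frac{dr}{p(N-r)Y_n(r)},
\qquad
\rho_j=\frac1{Y_n(\Gamma_j)},\quad 1\le j\le\Pi(R).
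\end{equation}
We shall see that $\CC_n$ is the connection event, that $W_n^*$ is the minimal weight, and that $\rho_j$ is the probability that the $j^{\rm th}$ vertex to be wetted lies on the optimal path.

The limits involve the functions
\[
Y(r)=1+\Pi(r)-\frac r\lambda,\qquad
f(u)=1+\frac{\log(1-u)}{\lambda u},\qquad
g(u)=\frac{f(0)}{(1-u)f(u)}.
\]
The function $f$ is smooth and non-increasing on $[0,1)$, with $f(0)=1-1/\lambda=1/\beta$. For $\lambda<\infty$ it has a unique zero $\zeta\in(0,1)$, which satisfies $1-\zeta=\e^{-\lambda\zeta}$. For $\lambda=\infty$ we have $f\equiv1$, and we put $\zeta=1$. Let
\[
\CC=\Big\{\inf_{r\ge0}Y(r)>0,\ U<\zeta\Big\}.
\]
On $\{\inf Y>0\}$ and for $0<u<\zeta$, respectively, let
\[
A=\int_0^\infty\Big(\frac1{\beta Y(r)}-\frac1{1+r}\Big)dr,
\qquad
B(u)=\log u+\int_0^u\frac{g(v)-1}{v}\,dv .
\]
The proof below shows that $A$ converges absolutely. Note that $B'(u)=g(u)/u>0$.

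\begin{Proposition}[Almost sure asymptotics]
\label{prop-asymp}
As $n\to\infty$, the following hold:\\
(a) ${\bf 1}_{\CC_n}\to{\bf 1}_{\CC}$ almost surely, and $\prob(\inf Y>0)=\zeta$, so that $\prob(\CC)=\zeta^2$;\\
(b) almost surely on $\CC$, $(\lambda_n-1)W_n^*-\log n\to A+B(U)$;\\
(c) almost surely on $\CC$, $\sum_j\rho_j=\beta_n\log n+O(1)$ and $\sum_j\rho_j^2=O(1)$.
\end{Proposition}

\noindent{\bf Proof.}
By the law of the iterated logarithm, almost surely
\begin{equation}
\label{eq-eps}
\vep(r):=1+\Pi(r)-r=O\big((1+r)^{2/3}\big),\qquad r\ge0.
\end{equation}
We fix such an outcome and take $n$ large. Constants may depend on the outcome, but not on $n$, $r$ or $j$. Since $\vep(N)=n-N$, we have $N/n=1+O(n^{-1/3})$. Hence
\begin{equation}
\label{eq-ell}
\ell_n:=pN\to\lambda,\qquad \frac{\lambda_n-1}{\ell_n-1}=1+O(n^{-1/3}).
\end{equation}
Let $f_n,g_n$ be the functions $f,g$ with $\lambda$ replaced by $\ell_n$. Then
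\begin{equation}
\label{eq-decomp}
Y_n(r)=rf_n(r/N)+\vep(r),\qquad Y(r)=rf(0)+\vep(r).
\end{equation}
Moreover, $f_n\to f$ uniformly on $[0,U]$, and so $Y_n\to Y$ uniformly on bounded intervals.

\smallskip
\emph{Part (a).} If $\inf Y<0$, then $\CC_n$ fails for large $n$. The same is true if $U>\zeta$, because then $Y_n(R)/N\to Uf(U)<0$. On $\CC$, we have $f_n(r/N)\ge f_n(U)\ge f(U)/2>0$ for $r\le R$. We use \eqref{eq-eps} and \eqref{eq-decomp} for large $r$, and the convergence $Y_n\to Y$ for bounded $r$. This gives constants $0<c<K<\infty$ such that
\begin{equation}
\label{eq-linear}
c(1+r)\le Y_n(r)\le K(1+r),\qquad 0\le r\le R.
\end{equation}
In particular $\CC_n$ holds. The remaining cases $U=\zeta$ and $\inf Y=0$ have probability zero. For the latter, note that $Y(r)\to\infty$, so that $\inf Y$ is one of the numbers $Y(\Gamma_j-)=j-\Gamma_j/\lambda$.

For $\lambda=\infty$, clearly $\prob(\inf Y>0)=1$. For $\lambda<\infty$, the equation $1-\zeta=\e^{-\lambda\zeta}$ says that $\e^{-\lambda\zeta Y(r)}$ is a martingale. As $Y$ has no downward jumps and tends to infinity, optional stopping shows that $Y$ hits $0$ with probability $\e^{-\lambda\zeta}=1-\zeta$.

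\smallskip
\emph{Part (b).} Since $p(N-r)=\ell_n(1-r/N)$ and $f_n(0)=1-1/\ell_n$, we obtain from \eqref{eq-Wstar} and \eqref{eq-decomp} that
\begin{align*}
(\ell_n-1)W_n^*&=\int_0^R g_n(r/N)\,\frac{f_n(r/N)}{Y_n(r)}\,dr\\
&=\int_0^R g_n(r/N)\,\frac{f_n(r/N)-\vep(r)}{(1+r)Y_n(r)}\,dr+\int_0^R\frac{g_n(r/N)}{1+r}\,dr .
\end{align*}
On $[0,U]$, the functions $f_n$ are bounded away from zero and have uniformly bounded derivatives. Therefore $g_n\to g$ and $g_n(u)=1+O(u)$, both uniformly on $[0,U]$. By \eqref{eq-eps} and \eqref{eq-linear}, the first integrand in the last line is $O((1+r)^{-4/3})$. By dominated convergence, its integral tends to
\[
\int_0^\infty\frac{f(0)-\vep(r)}{(1+r)Y(r)}\,dr=A.
\]
Again by dominated convergence, the second integral equals
\[
\log(1+UN)+\int_0^U\frac{g_n(u)-1}{u+1/N}\,du=\log n+B(U)+o(1).
\]
Thus $(\ell_n-1)W_n^*=\log n+A+B(U)+o(1)$, and \eqref{eq-ell} allows us to replace $\ell_n$ by $\lambda_n$.

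\smallskip
\emph{Part (c).} By \eqref{eq-linear}, $1/\rho_j=1+Y_n(\Gamma_j-)\ge1+c(1+\Gamma_j)$, while $\Gamma_j/j\to1$. Hence the $\rho_j$ are bounded away from $1$, and $\sum_j\rho_j^2=O(1)$. The function $\log Y_n$ starts at $0$ and jumps by $-\log(1-\rho_j)$ at $\Gamma_j$. Between the jumps, its derivative is minus the integrand in \eqref{eq-Wstar}. Therefore
\[
-\sum_j\log(1-\rho_j)=W_n^*+\log Y_n(R).
\]
The left side is $\sum_j\rho_j+O(1)$. By Part (b) and \eqref{eq-linear}, the right side is $\gamma_n\log n+\log n+O(1)$.
\qed

\section{Time change and embedding of the ERRG}
\label{sec-embed}

In Section \ref{sec-labels} we replace the ERRG by a slightly different weighted graph. In Sections \ref{sec-flow} and \ref{sec-hw} we solve FPP on that graph exactly.

\subsection{A change of measure}
\label{sec-labels}

Give each pair $e$ of vertices an independent label $\eta_e$, and put
\[
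\xi_e=-\log(1-\eta_e/p)\quad\text{if }\eta_e<p,\qquad \xi_e=\infty\quad\text{otherwise}.
\]
The pairs with $\xi_e<\infty$ are the edges, and $\xi_e$ is their weight. If the labels are uniform on $(0,1)$, this is $G_n(p)$ with $\EXP(1)$ weights. Let $G_n^*$ be the weighted graph obtained when the labels are $\EXP(1)$ instead. In $G_n^*$,
\begin{equation}
\label{eq-hazard}
\prob(\xi_e>s)=\exp\big(-p(1-\e^{-s})\big),\qquad 0\le s<\infty,
\end{equation}
so that $\xi_e$ has hazard rate $p\,\e^{-s}$.

\begin{Lemma}[Coupling of the two graphs]
\label{lem-couple}
The graphs $G_n(p)$ and $G_n^*$ can be coupled so that, {\bf whp}, they have the same edges of weight less than $n^{1/4}/\lambda_n$, with the same weights. If $\lambda<\infty$, then {\bf whp} the two weighted graphs are equal.
\end{Lemma}

\noindent{\bf Proof.}
Let $\delta=n^{-3/4}$. The law of $\min(\eta_e,\delta)$ for a uniform label has a density $L$ with respect to its law for an exponential label, given by
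\[
L(\eta)=\e^{\eta}=1+O(\delta)\quad(\eta<\delta),\qquad L(\delta)=(1-\delta)\e^{\delta}=1+O(\delta^2).
\]
The first case has probability at most $\delta$, so $L$ has mean $1$ and variance $O(\delta^3)$. The product of these densities over all pairs thus has mean $1$ and variance
\[
\big(1+O(\delta^3)\big)^{\binom n2}-1=O(n^{-1/4}).
\]
By the Cauchy-Schwarz inequality, the total variation distance between the two laws of $(\min(\eta_e,\delta))_e$ tends to zero. Hence we can couple the labels so that, {\bf whp}, all labels below $\delta$ agree. Since $\xi_e\ge\eta_e/p$, this includes all edges of weight less than $\delta/p=n^{1/4}/\lambda_n$. If $\lambda<\infty$, then $p<\delta$ for large $n$, and it includes all edges.
\qed

\subsection{The flow from one vertex}
\label{sec-flow}

List the vertices in the component of vertex $1$ in $G_n^*$ as $v_0=1,v_1,v_2,\ldots$, in increasing order of their weighted distances $T_0=0<T_1<T_2<\cdots$ from vertex $1$. Almost surely there are no ties, and optimal paths are unique. The \emph{parent} of $v_k$ is its predecessor on the optimal path from vertex $1$. Define $y(t)$ and $x(t)$ by \eqref{eq-yx}.

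\begin{Lemma}[Exact description of the flow]
\label{lem-flow}
The flow in $G_n^*$ can be generated as follows. Give the vertices $2,\ldots,n$ independent $\EXP(p)$ thresholds. Let $x_1<\cdots<x_{n-1}$ be their ordered values, and put
\[
\widehat Y(x)=1+\#\{k:x_k\le x\}-x.
\]
(a) The vertex with threshold $x_k$ is reached if and only if $\inf_{x<x_k}\widehat Y(x)>0$. In that case it is $v_k$, and
\[
T_k=\int_0^{x_k}\frac{dx}{\widehat Y(x)},\qquad y(T_k)=\widehat Y(x_k).
\]
(b) Given the thresholds, the parents are independent, and $v_k$ has parent $v_i$ with probability $\e^{T_i}/\sum_{j<k}\e^{T_j}$, for $0\le i<k$.
\end{Lemma}

\noindent{\bf Proof.}
Condition on $v_0,\ldots,v_{k-1}$, together with their distances and parents, and call the other $n-k$ vertices dry. For $i<k$ and dry $w$, the only condition imposed on the weight $\xi_{v_iw}$ is that $T_i+\xi_{v_iw}>T_{k-1}$. The times $T_i+\xi_{v_iw}$ are therefore conditionally independent, and by \eqref{eq-hazard} they have hazard rates $p\,\e^{-(t-T_i)}$ for $t>T_{k-1}$. The smallest of them, if finite, is $T_k$, and it determines $v_k$ and its parent.

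Until time $T_k$ we have $y(t)=\e^{-t}\sum_{j<k}\e^{T_j}$ and $x(t)=k-y(t)$, and the total hazard rate is $p(n-k)y(t)$. Hence the conditional probability that $T_k\in dt$, that $v_k=w$ and that its parent is $v_i$ equals
\[
p\,\e^{-(t-T_i)}\exp\big(-p(n-k)[x(t)-x(T_{k-1})]\big)\,dt.
\]
Substitute $x=x(t)$, so that $dx=y(t)\,dt$. As $t$ ranges over $(T_{k-1},\infty)$, the variable $x$ ranges over $(x(T_{k-1}),k)$, and the above probability becomes
\begin{equation}
\label{eq-factor}
\frac1{n-k}\ \cdot\ \frac{\e^{T_i}}{\sum_{j<k}\e^{T_j}}\ \cdot\ p(n-k)\,\e^{-p(n-k)[x-x(T_{k-1})]}\,dx .
\end{equation}
With the remaining probability, no further vertex is reached.

By \eqref{eq-factor}, each step can be carried out with three independent choices. We add an $\EXP(p(n-k))$ variable to $x(T_{k-1})$, and stop if the sum is at least $k$. Otherwise the sum is $x(T_k)$, we choose $v_k$ uniformly among the dry vertices, and we choose its parent as in (b). The parents do not influence the later steps, which proves (b).

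The spacings $x_k-x_{k-1}$, with $x_0=0$, are independent $\EXP(p(n-k))$ variables, and the order of the vertices according to their thresholds is uniform and independent of the spacings. We may therefore use the thresholds for the first two choices. Then $x(T_k)=x_k$ as long as $\widehat Y(x_j-)=j-x_j>0$ for all $j\le k$, which is the condition in (a). Finally, \eqref{eq-yx} gives $dx/dt=y(t)=\widehat Y(x(t))$, and hence both formulas in (a).
\qed

\subsection{Hopcount and weight between two vertices}
\label{sec-hw}

\begin{Proposition}[FPP on $G_n^*$ in closed form]
\label{prop-embed}
The flow in $G_n^*$ can be realized together with $(\Pi,U)$ in such a way that the vertices $1$ and $2$ are connected precisely on $\CC_n$. On this event, their minimal weight is $W_n^*$ and their hopcount is
\[
H_n^*=1+\sum_{j=1}^{\Pi(R)}I_j,
\]
where, given $(\Pi,U)$, the $I_j$ are independent Bernoulli variables with means $\rho_j$.
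\end{Proposition}

\noindent{\bf Proof.}
The ratios $\Gamma_1/N,\ldots,\Gamma_{n-2}/N$ are distributed as the order statistics of $n-2$ independent uniform variables, and $R/N=U$ is a further one. We can thus take as thresholds in Lemma \ref{lem-flow} the images of $R$ (for vertex $2$) and of $\Gamma_1,\ldots,\Gamma_{n-2}$ (for the vertices $3,\ldots,n$, in random order) under the map
\[
r\mapsto x=-\frac1p\log\Big(1-\frac rN\Big).
\]
Then $\widehat Y(x)=Y_n(r)$ for $r<R$, and $dx=dr/(p(N-r))$. By Lemma \ref{lem-flow}(a), vertex $2$ is reached precisely on $\CC_n$, at time $W_n^*$, and it equals $v_k$ with $k=\Pi(R)+1$.

For $1\le j<k$, let $I_j$ indicate that $v_j$ is an ancestor of $v_k$, so that the hopcount is $1+\sum_jI_j$. Condition on the thresholds and on $I_{j+1},\ldots,I_{k-1}$. These determine the smallest $m>j$ for which $v_m$ is $v_k$ or one of its ancestors. About the parent of $v_m$, they reveal only that it lies in $\{v_0,\ldots,v_j\}$. Now $I_j=1$ if and only if this parent is $v_j$. By Lemma \ref{lem-flow}(b), this has conditional probability
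\[
\frac{\e^{T_j}}{\sum_{i\le j}\e^{T_i}}=\frac1{y(T_j)}=\frac1{Y_n(\Gamma_j)}=\rho_j,
\]
whatever the values of $I_{j+1},\ldots,I_{k-1}$ are. This gives the independence.
\qed

\section{Proof of the main results}
\label{sec-proofs}

\noindent{\bf Proof of Theorem \ref{theo-main}.}
We allow $\lambda=\infty$ in the first part of the proof. On $\CC_n$, put
\[
Z_n=\frac{H_n^*-\beta_n\log n}{\sqrt{\beta_n\log n}},\qquad X_n=(\lambda_n-1)W_n^*-\log n.
\]
By Propositions \ref{prop-embed} and \ref{prop-asymp}(c), almost surely on $\CC$, the conditional mean and variance of $H_n^*$ given $(\Pi,U)$ are both $\beta_n\log n+O(1)$. The summands $I_j$ are conditionally independent and bounded, so Lindeberg's theorem gives $\expec[\e^{isZ_n}\mid\Pi,U]\to\e^{-s^2/2}$ almost surely on $\CC$, for every real $s$. Both $X_n$ and $\CC_n$ are determined by $(\Pi,U)$. Hence, by Proposition \ref{prop-asymp}(a,b) and bounded convergence,
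\[
\expec\big[\e^{isZ_n+itX_n}{\bf 1}_{\CC_n}\big]\to\e^{-s^2/2}\,\expec\big[\e^{it(A+B(U))}{\bf 1}_{\CC}\big],\qquad s,t\in\mathbb{R}.
\]
Dividing by $\prob(\CC_n)\to\zeta^2>0$, we find that, conditioned on $\CC_n$,
\begin{equation}
\label{eq-joint}
(Z_n,X_n)\convd(Z,\widetilde X).
\end{equation}
Here $Z$ is standard normal and independent of $\widetilde X$, which is distributed as $A+B(U)$ given $\CC$. Given $\CC$, the variables $A$ and $U$ are independent, and $U$ is uniform on $(0,\zeta)$. As $B$ is strictly increasing, $\widetilde X$ has a continuous distribution.

For $\lambda<\infty$, the graphs $G_n(p)$ and $G_n^*$ are {\bf whp} equal by Lemma \ref{lem-couple}. The conditioning event has probability bounded away from zero, so the theorem follows with $X=\gamma\widetilde X$.
\qed

\noindent{\bf Proof of Theorem \ref{theo-dense}.}
Now $\zeta=1$. By \eqref{eq-joint}, {\bf whp} the vertices $1$ and $2$ are connected in $G_n^*$, with $W_n^*<n^{1/4}/\lambda_n$. By Lemma \ref{lem-couple}, the paths of weight below this level are {\bf whp} the same in both graphs, and therefore so is the optimal path. Thus \eqref{eq-joint} holds for $G_n(p)$. Since $\beta_n\to1$, it only remains to find the law of $\widetilde X$.

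Here $Y=1+\Pi$, so that, with $\Gamma_0=0$,
\[
A=\lim_{k\to\infty}\Big(\sum_{j=1}^k\frac{\Gamma_j-\Gamma_{j-1}}{j}-\log k\Big).
\]
The sum is distributed as the maximum of $k$ independent $\EXP(1)$ variables, whence $A\stackrel{d}{=}M_1$. Further, $g(u)=1/(1-u)$ gives $B(U)=\log(U/(1-U))$. This variable has distribution function $\e^z/(1+\e^z)$, as does $M_2-M_3$.
\qed

\noindent{\bf Proof of Theorem \ref{theo-ident}.}
We identify the independent summands $A$ and $B(U)$ of $\widetilde X$ in turn.

Let $T_0=0<T_1<\cdots$ now be the death times in the branching process, and define $y,x$ by \eqref{eq-yx}. The children of the individual that dies at $T_i$ die at the points of a Poisson process with intensity $\lambda\e^{-(t-T_i)}$, $t>T_i$. Given the earlier death times, the next death therefore occurs at rate $\lambda y(t)$. The computation in Lemma \ref{lem-flow} applies with $\lambda$ in place of $p(n-k)$, so we may take $x_k=\Gamma_k/\lambda$ and $\widehat Y(x)=Y(\lambda x)$. The survival event is then $\{\inf Y>0\}$, and on it
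\[
(\lambda-1)T_k=\int_0^{\Gamma_k}\frac{dr}{\beta Y(r)}=\log k+A+o(1).
\]
The offspring numbers, listed in order of death, are i.i.d.\ with mean $\lambda$. By the strong law, $S(T_k)/k\to\lambda-1$ on survival, and hence
\[
\WW=\lim_{k\to\infty}\e^{-(\lambda-1)T_k}S(T_k)=(\lambda-1)\e^{-A}.
\]
On extinction, $\WW=0$. Thus $\prob(\WW>0)=\zeta$ and, given $\CC$,
\begin{equation}
\label{eq-A}
A\stackrel{d}{=}-\log\big(\WW^{(1)}/(\lambda-1)\big).
\end{equation}

Next, define
\[
F(z)=1-\expec\big[\exp(-\e^z\WW/\lambda)\big]=\zeta\,\prob\big(\log E-\log(\WW^{(2)}/\lambda)\le z\big).
\]
This function is continuous and takes values in $(0,\zeta)$. Splitting the branching process at the root gives $\WW=\sum_{i=1}^D\e^{-(\lambda-1)E_i}\WW_i$. Here $D$ is $\Poi(\lambda)$, the $E_i$ are $\EXP(1)$, the $\WW_i$ are copies of $\WW$, and all are independent. Taking Laplace transforms yields
\[
-\log(1-F(z))=\lambda\int_0^\infty F\big(z-(\lambda-1)s\big)\e^{-s}\,ds=\beta\int_{-\infty}^zF(w)\,\e^{-\gamma(z-w)}\,dw .
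\]
On differentiating, we obtain
\[
F'=(1-F)\big(\beta F+\gamma\log(1-F)\big)=\frac{F}{g(F)}=\frac1{B'(F)},
\]
so that $B(F(z))-z$ is constant. Let $z\to-\infty$. Then $\e^{-z}F(z)\to\expec[\WW]/\lambda=1$, while $B(u)-\log u\to0$ as $u\downarrow0$. The constant is therefore $0$. It follows that $\prob(B(U)\le z\mid U<\zeta)=F(z)/\zeta$, that is, given $\CC$,
\begin{equation}
\label{eq-B}
B(U)\stackrel{d}{=}\log E-\log\big(\WW^{(2)}/\lambda\big).
\end{equation}
Adding \eqref{eq-A} and \eqref{eq-B} and multiplying by $\gamma$ gives \eqref{eq-X}.
\qed

\end{document}
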